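\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathcal B}
\newcommand{\W}{\mathcal W}
\newcommand{\tW}{\widetilde{\mathcal W}}
\newcommand{\PP}{\mathcal P}
\newcommand{\LL}{\mathcal L}
\newcommand{\K}{\mathcal K}
\newcommand{\dd}{\mathbf d}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Alt}{Alt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{On the covariants of small representations in the exterior algebra}
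\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Exterior algebra, covariants, small representation, Reeder's conjecture.}
\subjclass[2020]{17B20}

\begin{abstract}
Let $\g$ be a simple Lie algebra with Cartan subalgebra $\h$, Weyl group $W$ and coinvariant algebra $\mathcal H$. For every small module $V$ we show that $(\bigwedge\g\otimes V)^\g$ has a natural filtration whose associated graded is canonically isomorphic to $(\bigwedge\h\otimes\mathcal H\otimes V^0)^W$ as a module over $(\bigwedge\g)^\g$. We determine exactly when the two modules themselves are isomorphic, which answers a question of Reiner and Shepler. We also prove that the comparison map of De Concini and Papi is bijective for all small $V$, and that their injectivity conjecture for arbitrary $V$ is false.
\end{abstract}

\maketitle

\section{Introduction}
Let $\g$ be a complex simple Lie algebra of rank $r$, with Cartan subalgebra $\h$, Weyl group $W$ and exponents $m_1\le\dots\le m_r$. We identify $\g$ and $\h$ with their duals by the Killing form. Put $A=S(\h)$ and choose basic invariants $\psi_i\in A^W\cong S(\g)^\g$ of degrees $m_i+1$. Let $J$ be the ideal they generate (in $A$, $A^W$ or $S(\g)$, according to context), and let $\mathcal H=A/J$. Consider
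$$\tW=\ext\g\otimes S(\g),\qquad \W=\ext\h\otimes A,\qquad \B=\ext\h\otimes\mathcal H .$$
The first two are the algebras of polynomial differential forms on $\g$ and $\h$, with de Rham differential $d$. A $j$-form with coefficients of degree $m$ has \emph{bidegree} $(j,m)$ and \emph{degree} $j+2m$.

Let $\dd$ be the Chevalley--Eilenberg differential of $\bigwedge\g$. The map $\dd:\g\to\bigwedge^2\g$ extends to an algebra homomorphism $s:S(\g)\to\bigwedge\g$, and we define
$$\tau:\tW\to\ext\g,\qquad \tau(\xi\otimes f)=\xi\wedge s(f).$$
The algebra $\Gamma=(\bigwedge\g)^\g$ is the exterior algebra on the transgressions $P_i=\tau(d\psi_i)$, and $\B^W$ is the exterior algebra on the classes $p_i$ of the $d\psi_i$. As in \cite{DPP,DP}, we identify them by $P_i\mapsto p_i$. Each finite-dimensional $\g$-module $V$, with zero weight space $V^0$, then gives two graded $\Gamma$-modules
$$M(V)=(\ext\g\otimes V)^\g,\qquad \B(V)=(\B\otimes V^0)^W .$$
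Let $\mathcal I\subset\bigwedge\g$ be the ideal generated by $\dd\g$, and filter $M(V)$ by $M^m(V)=(\mathcal I^m\otimes V)^\g$. Since $P_i\in\mathcal I^{m_i}$, the associated graded $\gr M(V)$ is again a $\Gamma$-module.

A module is \emph{small} if its weights lie in the root lattice and none of them is twice a root. De Concini and Papi \cite{DP} proved that $M(V)\cong\B(V)$ when $V$ is the adjoint or the little adjoint module. They also defined, for any $V$, a graded map
$$\Phi^V:\Hom_\g(V,\ext\g)\to\Hom_W(V^0,\B),$$
which we recall in Section \ref{phi}. Our main result treats all small modules.

\begin{theorem}\label{main} Let $V$ be a small module.

\noindent{\bf (1).} Restriction of differential forms from $\g$ to $\h$ induces an isomorphism of bigraded $\Gamma$-modules $\gr M(V)\to\B(V)$.

\noindent{\bf (2).} The map $\Phi^V$ is an isomorphism of graded vector spaces.

\noindent{\bf (3).} Let $V=V_\lambda$ be irreducible. Then $M(V)\cong\B(V)$ as graded $\Gamma$-modules if and only if
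\begin{equation}\label{vs}
\langle\lambda,\alpha^\vee\rangle\le2\ \text{ for all roots }\alpha,\quad\text{or}\quad \g\text{ is of type }G_2 .
\end{equation}
When \eqref{vs} fails, $\dim M(V)/\Gamma_+M(V)<\dim\B(V)/\Gamma_+\B(V)$.
\end{theorem}

Here $\Gamma_+$ is the augmentation ideal. Statement (3) answers the question raised by Reiner and Shepler after \cite[Conjecture 3.2]{RS}. It was conjectured in \cite[Section 7]{DP} that $\Phi^V$ is injective for every $V$. By (2) this is true for small modules, but Proposition \ref{counter} shows that it fails for every $\g$ other than $\mathfrak{sl}_2$ and $\mathfrak{sl}_3$.

\section{Background, quoted results and plan of the proof}\label{back}
Reeder \cite[Conjecture 7.1]{R} predicted that $M(V)$ and $\B(V)$ have the same Poincar\'e polynomial when $V$ is small. This is now known by computing both sides type by type. Stembridge made an unpublished verification (see \cite[Section 3]{RS}), and Di Trani \cite{DT1,DT2} completed a proof which uses a computer. These calculations do not produce a map between the two spaces.

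Reiner and Shepler proposed the ``enhanced'' conjecture that $M(V)\cong\B(V)$ as $\Gamma$-modules. The two positive cases in \cite{DP} rest on the descriptions of $M(V)$ in \cite{DPP,DMPP}, and \cite{DP} also notes that the enhanced conjecture fails for the $\mathfrak{sl}_3$-module $S^3\C^3$. Theorem \ref{main} contains these statements and reproves Reeder's conjecture without computing any Poincar\'e polynomial. Our proof is not free of case distinctions, since it uses the list of small modules given below.

Let $G$ be the simply connected group of $\g$, $N$ the number of positive roots, $h=m_r+1$ the Coxeter number, and $\theta,\theta_s$ the highest root and the highest short root. If there is one root length, all roots count as short. We write $e_\alpha$ for root vectors, $e=\sum e_{\alpha_i}$ for the principal nilpotent element, $X[\nu]$ for weight spaces, and $\PP(X)=(S(\g)\otimes X)^\g$. We use the following results.

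\smallskip\noindent{\bf (K)} (Kostant \cite{K1}.) The ideal of the nilpotent cone is $J$. The $A^W$-module $\PP(X)$ is free of rank $\dim X^0$. Evaluation at $e$ identifies $\PP(X)/J\PP(X)$ with $X^{G_e}$, and takes degree $k$ to weights of height $k$.

\smallskip\noindent{\bf (B)} (Broer \cite{Br2}.) The degrees of a homogeneous basis of $\PP(X)$ add up to $\sum_{\alpha>0}\sum_{n\ge1}\dim X[n\alpha]$. If $X$ is small, restriction $\PP(X)\to(A\otimes X^0)^W$ is bijective.

\smallskip\noindent{\bf (R)} (Reeder \cite[Corollary 4.2]{R}.) If $V$ is small, then $\dim M(V)=2^r\dim V^0=\dim\B(V)$.

\smallskip\noindent{\bf (S)} (Solomon \cite{So}.) If $W'\subset W$ is a reflection subgroup with basic invariants $\phi_1,\dots,\phi_r\in A$, then $\W^{W'}=A^{W'}\otimes\bigwedge(d\phi_1,\dots,d\phi_r)$.

\smallskip\noindent{\bf (E)} (See \cite{K3} and \cite[Section 2]{DPP}.) One has $s(J)=0$ and $\iota(a)P_i=(2m_i+1)s(\partial_a\psi_i)$ for $a\in\g$, where $\iota$ is contraction. The operator $\dd$ and its transpose $\dd^*$ anticommute with multiplication by $P_i$, and $\dd\dd^*+\dd^*\dd$ is a non-zero multiple of the Casimir operator.

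\smallskip
The highest weights of the irreducible small modules are as follows (see the tables in \cite{AH}, which are indexed by the dual root system). We use Bourbaki's notation. In type $D_n$ the $n$-th coordinate may change sign.
$$\begin{array}{c|l|l}
&\text{satisfying \eqref{vs}}&\text{not satisfying \eqref{vs}}\\ \hline
A_{n-1}&(1^k,0^{n-2k},(-1)^k)&\text{all other $\lambda$ with $\lambda_n=-1$ or $\lambda_1=1$}\\
B_n&(1^k)&\\
C_n,\ D_n&(1^{2k}),\ (2)&(2,1^{2k}),\ k\ge1\\
E_6&0,\ \omega_2,\ \omega_1+\omega_6&\omega_4,\ \omega_1+\omega_3,\ \omega_5+\omega_6,\ 3\omega_1,\ 3\omega_6\\
E_7&0,\ \omega_1,\ \omega_6,\ 2\omega_7&\omega_3,\ \omega_2+\omega_7\\
E_8&0,\ \omega_8,\ \omega_1&\omega_7,\ \omega_2\\
F_4&0,\ \omega_4,\ \omega_1&\omega_3\\
G_2&0,\ \omega_1,\ \omega_2&
\end{array}$$

In Section \ref{restr} we extend the surjectivity in Broer's theorem from functions to differential forms. In Section \ref{pair} we deduce statement (1) by comparing $\Gamma$-valued pairings on the two sides, an idea taken from \cite{DPP,DP}. Statement (2) follows in Section \ref{phi} by a positivity argument. The two directions of (3) occupy Sections \ref{pos} and \ref{neg}.

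\section{Restriction of differential forms}\label{restr}
Put $\tW(X)=(\tW\otimes X)^\g$ and $\W(X)=(\W\otimes X^0)^W$. Pulling forms back to $\h$ gives a map $\res:\tW(X)\to\W(X)$, whose image we denote by $\LL(X)$. We call $X$ \emph{good} if $\LL(X)=\W(X)$.

\begin{theorem}\label{surj} Every small module is good.
\end{theorem}

The map $\res$ is compatible with $d$, with products and with $\g$-module maps. In particular, direct summands of good modules are good. We denote by $x\in\PP(\End X)$ the tautological covariant, given by the action of $\g$ on $X$.

\begin{lemma}\label{perm} Let $X$ be small, with $X^0=\Ind_{W'}^W\C v$ for a vector $v$ fixed by a reflection subgroup $W'$. Suppose that $A^{W'}$ is generated by polynomials $f$ for which some $F\in\PP(\End X)$ satisfies $\res(F)v=fv$. Then $X$ is good.
\end{lemma}
\begin{proof} Taking the coefficient of $v$ identifies $\W(X)$ with $\W^{W'}$. By equivariance, $F$ and $dF$ act on it as multiplication by $f$ and $df$. We have $1\in\LL(X)$ by (B), so the claim follows from (S).
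\end{proof}

Say that a module $U$ for a reflection subgroup $W'$ has \emph{property} (D) if $(\W\otimes U)^{W'}$ is generated over $\W^{W'}$ by $(A\otimes U)^{W'}$ and its image under $d$. The following modules have this property.
\begin{itemize}
\item The trivial module.
\item The reflection representation of an irreducible $W'$. This is the theorem of Reiner and Shepler \cite[Theorem 1.1]{RS}.
\item The characters of $W(B_3)$ and $W(G_2)$ with kernels $W(D_3)$ and $W(A_2)$. Indeed, the kernel has a cubic basic invariant $\phi$ which transforms by the character, and its other basic invariants are fixed by $W'$. By (S), the forms $\phi$ and $d\phi$ generate.
\end{itemize}

For the next two lemmas, let $\mu$ be minuscule or equal to $\theta_s$. Let $\beta$ be zero or a short root orthogonal to $\mu$, such that $\mu+\beta$ is dominant. Put
$$E=V_\mu,\qquad Y=V_{\mu+\beta},\qquad X=\Hom(E,Y)=E^*\otimes Y.$$
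Then $X^0=X'\oplus X''$, where $X'=\bigoplus_{\nu\in W\mu}\Hom(E[\nu],Y[\nu])$ and $X''=\Hom(E^0,Y^0)$. We have $X'=\Ind_{W_\mu}^WU$ with $U=\Hom(E[\mu],Y[\mu])$. This $U$ is the zero weight space of the module of highest weight $\beta$ for the Levi subalgebra centralizing $\mu$. Let
$$\varpi:\W(X)\to(\W\otimes X')^W=(\W\otimes U)^{W_\mu}$$
be the projection.

\begin{lemma}\label{fun} If $\mu$ is minuscule, then $X$ is small. In all cases $\varpi\circ\res$ maps $\PP(X)$ onto $(A\otimes U)^{W_\mu}$.
\end{lemma}
\begin{proof} Let $\alpha$ be a root and $\nu\ne-\alpha$ a weight of $E$. Then
$$|\nu+2\alpha|^2=|\nu|^2+2|\alpha|^2(\langle\nu,\alpha^\vee\rangle+2)\ge|\mu|^2+2|\alpha|^2>|\mu+\beta|^2,$$
so $\nu+2\alpha$ is not a weight of $Y$. For minuscule $\mu$ this says that $X$ is small, and (B) applies.

Let $\mu=\theta_s$. The same inequality shows that $E$ and $Y$ are small, that $X[2\alpha]=\Hom(E[-\alpha],Y[\alpha])$, and that $X[n\alpha]=0$ for $n\ge3$. Take homogeneous bases $g_i$ of $\PP(E^*)$ and $g'_k$ of $\PP(Y)$. The values of the $g_i\otimes g'_k$ at $e$ are linearly independent. By (K) we can complete these elements to a homogeneous basis of $\PP(X)$ by adding $F_1,\dots,F_t$, where $t=\dim X'$. Restriction is injective on $\PP(X)$, and the $\res(g_i\otimes g'_k)$ span $(A\otimes X'')^W$ over the fraction field of $A^W$. Hence the $\varpi\res(F_l)$ are linearly independent over $A^W$.

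It remains to see that their degrees have the same sum as those of a basis of $(A\otimes X')^W$. The latter sum is $\sum_{\alpha>0}\dim(X')^-$, where the minus sign denotes the $(-1)$-eigenspace of the reflection $s_\alpha$; see \cite[Section 4]{RS}. Fix $\alpha$, and put $a=\dim E[\alpha]=\dim(E^0)^-$ and $b=\dim Y[\alpha]=\dim(Y^0)^-$. By $\mathfrak{sl}_2$-theory,
$$\dim X[2\alpha]=ab,\qquad \dim(X^0)^-=\dim X[\alpha]-ab.$$
Moreover $\dim(X'')^-=a\dim Y^0+b\dim E^0-2ab$. Therefore
$$\dim(X')^-=\dim X[\alpha]+\dim X[2\alpha]-a\dim Y^0-b\dim E^0 .$$
By (B), the sum of the right hand side over $\alpha>0$ is $\sum_l\deg F_l$.
\end{proof}

Write $c(V_\lambda)=(\lambda,\lambda+2\rho)$, where $\rho$ is the half sum of the positive roots.

\begin{lemma}\label{cas} Suppose that $U$ has property {\rm(D)}. If $\mu$ is minuscule, then $X$ is good. If $\mu=\theta_s$, then every small irreducible summand $V$ of $X$ with $c(V)\ne c(E)+c(Y)$ is good.
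\end{lemma}
\begin{proof} By Lemma \ref{fun} for $\beta=0$, the algebra $\varpi\LL(\End E)$ contains $A^{W_\mu}$. It is stable under $d$, so it equals $\W^{W_\mu}$. Thus $\varpi\LL(X)$ is a $d$-stable $\W^{W_\mu}$-module containing $(A\otimes U)^{W_\mu}$, and (D) gives
\begin{equation}\label{top}\varpi\LL(X)=(\W\otimes U)^{W_\mu}.\end{equation}
This settles the minuscule case, where $X''=0$.

Let $\mu=\theta_s$ and $\omega\in\W(V)$. Choose $\eta\in\LL(X)$ with $\varpi\eta=\varpi\omega$, so that $\xi=\omega-\eta\in\W\otimes X''$. Let $\alpha$ be a root. The pull-back of $\eta$ to the hyperplane $\ker\alpha$ is killed by $e_\alpha$, because $e_\alpha$ centralizes this hyperplane. The same holds for $\omega$, because in a small module $e_\alpha$ kills the zero weight vectors fixed by $s_\alpha$. The forms $(e_\alpha\otimes1)\xi$ and $(1\otimes e_\alpha)\xi$ take values in different weight spaces of $E^*$. Hence each of them pulls back to zero on $\ker\alpha$.

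Let $C=\sum_a x_a\otimes x^a\in\End_\g(E^*\otimes Y)$, the sum being over dual bases of $\g$. With $(e_\alpha,e_{-\alpha})=1$ we have
$$C\xi=\sum_\alpha(e_{-\alpha}\otimes e_\alpha)\xi\in\W\otimes X',$$
and $\varpi(C\xi)$ pulls back to zero on $\ker\mu$. So $\varpi(C\xi)=\mu\,\xi_1+d\mu\wedge\xi_2$, and by averaging we may take $\xi_1,\xi_2\in(\W\otimes U)^{W_\mu}$. By \eqref{top}, $\xi_i=\varpi\eta_i$ with $\eta_i\in\LL(X)$. Now let $x$ and $dx$ act on the factor $Y$. On $\h$ they kill $X''$ and act on $U$ by $\mu$ and $d\mu$. Hence $C\xi=x\eta_1+dx\wedge\eta_2\in\LL(X)$, and so $C\omega=C\eta+C\xi\in\LL(X)$. Finally, $C$ acts on $V$ by the non-zero scalar $\frac12(c(V)-c(E)-c(Y))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{surj}]
If $V$ is small and $V^0$ has property (D) for $W$, then $V$ is good by (B). This covers the trivial module, the adjoint module and type $G_2$. In the next three cases we apply Lemma \ref{perm}.

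\smallskip\noindent{\sl Type $A_{n-1}$.} Every irreducible small module occurs in the small module $X=(\C^n)^{\otimes n}$ or in its dual. Here $X^0$ is the regular representation and $W'=1$. Letting $x$ act on the $n$ factors gives the coordinates on $\h$.

\smallskip\noindent{\sl Type $C_n$.} Every irreducible small module occurs in one of the small modules $X=\C^{2n}\otimes\bigwedge^{2k+1}\C^{2n}$. Let $v_{\pm i}$ be the standard basis and $w_i=v_i\wedge v_{-i}$. Take
$$v=v_1\otimes v_{-1}\wedge w_2\wedge\dots\wedge w_{k+1},\qquad W'=W(B_k)\times W(B_{n-k-1}).$$
On the first factor $x$ acts by $x_1$. The matrix $x^{2a}$, acting as a derivation on the second factor, gives $x_1^{2a}+2\sum_{i=2}^{k+1}x_i^{2a}$. Together with $A^W$ these polynomials generate $A^{W'}$.

\smallskip\noindent{\sl Type $E_6$.} Every irreducible small module occurs in the small module $X=V_{\omega_1}^{\otimes3}$ or in its dual. The group $W$ is transitive on the triples $(\nu_1,\nu_2,\nu_3)$ of weights of $V_{\omega_1}$ with sum zero, and the stabilizer $W'$ has type $D_4$. By Lemma \ref{fun}, operators on the $i$-th factor give all of $A^{W_{\nu_i}}$, where $W_{\nu_i}$ has type $D_5$. These three algebras contain the $\nu_i$. Modulo the $\nu_i$ they give the invariants of the three groups of type $B_4$ between $W(D_4)$ and $W(F_4)$. Each of these contains generators of the $W(D_4)$-invariants in degrees $2$, $4$ and $6$. The three quartic generators are permuted by triality, which acts irreducibly on the two-dimensional space of quartic generators (cf.\ \cite[Section 6]{DP}). So the three algebras generate $A^{W'}$.

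\smallskip
In the remaining cases we apply Lemma \ref{cas}. When $\beta\neq0$, the module $U$ is the reflection representation of $W_\mu$ in types $D_n,E_7,E_8$. In type $F_4$ it is the character of $W(B_3)$ considered above.

\smallskip\noindent{\sl Type $B_n$.} Every irreducible small module occurs in $\End V_{\omega_n}$.

\smallskip\noindent{\sl Type $D_n$.} Let $E,E'$ be the two half-spin modules, in either order, and take $\beta\ne0$. Then $E\oplus Y=\C^{2n}\otimes E'$, so $\C^{2n}\otimes\Hom(E,E')$ is good. It follows that $\C^{2n}\otimes\bigwedge^k\C^{2n}$ is good for odd $k\le n$. These modules contain all the irreducible small ones.

\smallskip\noindent{\sl Type $E_7$.} Take $\mu=\omega_7$. The module $\End E$ contains $V_{2\omega_7}$. For $\mu+\beta=\omega_2$ we get $X=V_{\omega_1}\oplus V_{\omega_6}\oplus V_{\omega_3}\oplus V_{\omega_2+\omega_7}$.

\smallskip\noindent{\sl Type $E_8$.} Take $\mu=\omega_8$ and $\mu+\beta=\omega_1$. Then $X$ contains $V_{\omega_1},V_{\omega_7},V_{\omega_2}$. If long roots have squared length $2$, the values of $c$ on these modules are $96,120,144$, whereas $c(E)+c(Y)=156$.

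\smallskip\noindent{\sl Type $F_4$.} Take $\mu=\omega_4$ and $\mu+\beta=\omega_1$. Then $X$ contains $V_{\omega_4}$ and $V_{\omega_3}$. The values of $c$ are $12$ and $24$, whereas $c(E)+c(Y)=30$.
\end{proof}

\section{The pairing}\label{pair}
\begin{lemma}\label{gauss} We have $\mathcal I^{N+1}=0$. If $\eta\in\tW^\g$ has bidegree $(r,N)$ and $\tau(\eta)=0$, then $\res\eta=0$.
\end{lemma}
\begin{proof} For $y\in\h$ we have $s(y)=\pm\sum_{\alpha>0}\alpha(y)e_\alpha\wedge e_{-\alpha}$. By density, $s(y)^{N+1}=0$ for all $y\in\g$. The powers $y^{N+1}$ span $S^{N+1}(\g)$, which proves the first claim.

Fix volume forms $\vol$ on $\g$ and $\vol_\h$ on $\h$. Define $Q(y)\in\bigwedge^r\g$ by
$$\xi\wedge s(y)^N=(\xi,Q(y))\vol\qquad\text{for all }\xi\in\ext^r\g .$$
Then $Q$ is an equivariant polynomial map of degree $N$. On $\h$ it is a non-zero multiple of $\Pi\vol_\h$, where $\Pi=\prod_{\alpha>0}\alpha$. The Laplacian kills $Q$, because $s(\psi_1)=0$. For $f\in S^N(\g)$, polarization gives $N!\,\xi\wedge s(f)=(\xi,\partial_fQ)\vol$.

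Let $\mathfrak k$ be a compact real form of $\g$ and $\gamma$ the standard Gaussian measure on $i\mathfrak k$. If $f,q$ are homogeneous of the same degree and the Laplacian kills $q$, integration by parts gives $\partial_fq=\int fq\,d\gamma$. Thus
$$N!\,\tau(\eta)=\Big(\int(\eta(y),Q(y))\,d\gamma(y)\Big)\vol .$$
By $W$-invariance, $\res\eta=a\,\Pi\vol_\h$ for a constant $a$. The integrand is an invariant polynomial whose restriction to $\h$ is a fixed non-zero multiple of $a\Pi^2$. Every element of $i\mathfrak k$ is conjugate to a point of $\h$ where $\Pi$ is real. So the integral vanishes only if $a=0$.
\end{proof}

Let $\varrho:\tW(V)\to\B(V)$ be restriction followed by reduction modulo $J$. The following is a precise form of Theorem \ref{main}(1).

\begin{theorem}\label{gr} Let $V$ be small. The rule
$$\tau(\eta)+M^{m+1}(V)\longmapsto\varrho(\eta),\qquad\eta\in\tW(V)\text{ of bidegree }(j,m),$$
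defines an isomorphism of bigraded $\Gamma$-modules $\gr M(V)\to\B(V)$.
\end{theorem}
\begin{proof} By complete reducibility, the elements on the left exhaust the part of $M^m(V)/M^{m+1}(V)$ of degree $j+2m$. Suppose that $\tau(\eta)\in M^{m+1}(V)$. We claim that $\varrho(\eta)=0$, and we may assume $j\le r$ and $m\le N$.

Let $\eta'\in\tW(V^*)$ have bidegree $(r-j,N-m)$. Multiplying forms and contracting $V$ with $V^*$ gives $\langle\eta,\eta'\rangle\in\tW^\g$, and
$$\tau\langle\eta,\eta'\rangle=\langle\tau\eta,\tau\eta'\rangle\in\mathcal I^{N+1}=0 .$$
By Lemma \ref{gauss}, $\langle\varrho\eta,\varrho\eta'\rangle=0$. The algebra $\B$ satisfies Poincar\'e duality, and its top component has bidegree $(r,N)$ and is $W$-invariant. So the pairing of $\B(V)$ with $\B(V^*)$ into this component is perfect. By Theorem \ref{surj} for $V^*$, the element $\varrho\eta'$ is arbitrary in its bidegree. This proves the claim.

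The map is therefore well defined. It is surjective by Theorem \ref{surj} and bijective by (R). It is $\Gamma$-linear because $\tau(d\psi_i)=P_i$ and $\varrho(d\psi_i)=p_i$.
\end{proof}

\begin{corollary}\label{low} Let $V$ be small, and let $\eta\in\tW(V)$ have bidegree $(j,m)$ with $j\le1$. If $\varrho(\eta)=0$, then $\tau(\eta)=0$.
\end{corollary}
\begin{proof} The element $\tau(\eta)$ lies in $M^{m+1}(V)$ and has degree less than $2m+2$.
\end{proof}

\section{The map of De Concini and Papi}\label{phi}
Let $\mathcal A\subset A$ be the space of $W$-harmonic polynomials, so that $\mathcal A^*\cong\mathcal H$. The map $\Phi:\bigwedge\g\to\B$ of \cite[Section 7]{DP} is the transpose of $\tau:\bigwedge\h\otimes\mathcal A\to\bigwedge\g$, and $\Phi^V(f)=\Phi\circ f|_{V^0}$.

\begin{proof}[Proof of Theorem \ref{main}(2)]
Regard $\W\otimes V^0$ as a subspace of $\tW\otimes V$, and let $\zeta\mapsto\zeta^\natural$ be the projection onto $\g$-invariants. Put $\mathcal A(V)=(\bigwedge\h\otimes\mathcal A\otimes V^0)^W$. Then $\Phi^V$ is the transpose of
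$$\mathcal A(V)\to M(V),\qquad\zeta\mapsto\tau(\zeta^\natural).$$
By Theorem \ref{gr}, it suffices to show that the bigraded map $\zeta\mapsto\varrho(\zeta^\natural)$ from $\mathcal A(V)$ to $\B(V)$ is bijective. The dimensions agree, so we only need injectivity.

Give $\tW\otimes V$ the positive definite Hermitian form obtained from the Killing form on $i\mathfrak k$ and a $\mathfrak k$-invariant form on $V$, where $\mathfrak k$ is the standard compact form. On polynomials this is the Fischer product. Then $\natural$ and $\res$ are orthogonal projections, and $\mathcal A$ is the orthogonal complement of $J$ in $A$. If $\varrho(\zeta^\natural)=0$, we get
$$\|\zeta^\natural\|^2=\langle\zeta^\natural,\zeta\rangle=\langle\res\zeta^\natural,\zeta\rangle=0 .$$
So $\zeta$ is orthogonal to $\tW(V)$, and hence to $\LL(V)$. But $\LL(V)=\W(V)$ contains $\zeta$, so $\zeta=0$.
\end{proof}

The counterexamples come from the modules attached by Kostant \cite{K2} to abelian subalgebras.

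\begin{proposition}\label{counter} If $\g$ is not $\mathfrak{sl}_2$ or $\mathfrak{sl}_3$, there is an irreducible module $V$ for which $\Phi^V$ is not injective.
\end{proposition}
\begin{proof} The algebra $\g$ has a Levi subalgebra of type $A_3$, $B_2$ or $G_2$, possibly $\g$ itself. These contain abelian subalgebras of dimension $4$, $3$ and $3$. Adding the centre of the Levi subalgebra gives an abelian $\mathfrak a\subset\g$ of dimension $r+1$.

Since $\dd$ is dual to the bracket, the line $\bigwedge^{r+1}\mathfrak a$ is orthogonal to $\mathcal I$, and so is the $\g$-module it generates. Let $V$ be an irreducible submodule of that module. As $\bigwedge^{r+1}\h=0$, the part of $\tau(\bigwedge\h\otimes\mathcal A)$ of degree $r+1$ lies in $\mathcal I$. Hence $\Phi(V)=0$, and $\Phi^V$ kills the inclusion $V\subset\bigwedge\g$.
\end{proof}

\section{The cases where the enhanced conjecture holds}\label{pos}
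A \emph{splitting} of a small module $X$ is a $\Gamma$-linear graded map $\sigma:\B(X)\to M(X)$ which sends bidegree $(j,m)$ into $M^m(X)$ and induces the inverse of the isomorphism of Theorem \ref{gr}. A splitting is bijective. Composing it with an inclusion and a projection gives a splitting of any direct summand of $X$.

\begin{proposition}\label{cliff} The following modules have a splitting:
\begin{enumerate}
\item[(a)] $X=\End E$, with $E=V_\mu$ minuscule;
\item[(b)] $X=\bigwedge^{2k}\C^{2n}$, in type $C_n$.
\end{enumerate}
\end{proposition}
\begin{proof} We have $X^0=\Ind_{W'}^W\C$, with $W'=W_\mu$ in case (a) and $W'=W(B_k)\times W(B_{n-k})$ in case (b). If $\phi_1,\dots,\phi_r$ are basic invariants of $W'$, then by (S)
$$\B(X)=\B^{W'}=\big(A^{W'}/(\psi_1,\dots,\psi_r)\big)\otimes\ext(d\phi_1,\dots,d\phi_r).$$
Let $\xi\in X^\g$ correspond to $1$. We choose $F_b\in\PP(\End X)$ acting on $X^0$ by $\phi_b$. In case (a) we take left multiplication by the elements of $\PP(\End E)$ given by Lemma \ref{fun}. In case (b) we take the $\phi_b$ to be even power sums in each of the two sets of variables. Then $F_b$ is a linear combination of the scalar $\tr x^{2a}$ and of the derivation defined by the matrix $x^{2a}$.

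Write $\psi_i=\Psi_i(\phi_1,\dots,\phi_r)$, and consider the following operators on $M(X)$:
$$y_b=\tau(F_b),\qquad u_b=\tau(dF_b),\qquad q_i=\sum_b\frac{\partial\Psi_i}{\partial\phi_b}(y)\,u_b .$$
By Corollary \ref{low}, $\Psi_i(y)\xi=0$ and $q_i\xi=P_i\xi$. Let $M'$ be the subspace generated from $\xi$ by the $y_b$, the $u_b$ and $\Gamma$. We claim that
\begin{equation}\label{comm}
\text{on $M'$, each $y_b$ commutes with all $y_c,u_c$, and each $q_i$ anticommutes with all $u_c$.}
\end{equation}

In case (a) the operators are multiplications by elements of the algebra $M(\End E)$. Since $\B^{W'}$ is supercommutative, Corollary \ref{low} shows that $[y_b,y_c]=[y_b,u_c]=0$. Also $q_i=P_i$, because $\xi$ is the identity element. This gives \eqref{comm}.

In case (b), let $\vartheta=\tau(dx)\in\bigwedge^1\g\otimes\End\C^{2n}$, so that $\tau(x)=\pm\vartheta^2$. Let $T_a$ be the action of $\vartheta^a$ as a derivation of $\bigwedge\C^{2n}$. Then $y_b$ is a multiple of some $T_{4a}$, and $u_b$ is a multiple of $T_{4a-1}$ plus an odd element of $\Gamma$. The supercommutator of $T_a$ and $T_{a'}$ is $2T_{a+a'}$ if $a$ and $a'$ are odd, and is zero otherwise. In particular $T_{4a-2}$ commutes with all our operators. It also kills $\xi$, because $\vartheta^{4a-2}$ is an odd power of $\vartheta^2$ and so has values in $\mathfrak{sp}_{2n}$. Hence all the operators supercommute on $M'$, and \eqref{comm} follows.

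Let $\Alt$ denote the average of the products in all orders, taken with signs. By \eqref{comm}, the formula
$$\sigma\big(f(\phi)\,d\phi_{b_1}\cdots d\phi_{b_j}\big)=f(y)\Alt(u_{b_1},\dots,u_{b_j})\,\xi$$
defines a map $\B(X)\to M(X)$. It induces the required map on the associated graded. Finally $p_i=\sum_b(\partial\Psi_i/\partial\phi_b)\,d\phi_b$, and
$$\Alt(q_i,u_{b_1},\dots,u_{b_j})\xi=(-1)^j\Alt(u_{b_1},\dots,u_{b_j})q_i\xi=P_i\Alt(u_{b_1},\dots,u_{b_j})\xi .$$
So $\sigma$ is $\Gamma$-linear.
\end{proof}

Outside types $E_8,F_4,G_2$, every irreducible small module satisfying \eqref{vs} is a summand of a module in Proposition \ref{cliff}. In type $A$ one takes $E=\bigwedge^k\C^n$. For $\lambda=(1^k)$ in types $B$ and $D$ one takes a spin or half-spin module, and for $\lambda=(2)$ in types $C$ and $D$ the defining module. In types $E_6,E_7$ one takes the minuscule module of dimension $27$ or $56$. The trivial module being obvious, the next proposition completes the ``if'' part of Theorem \ref{main}(3).

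\begin{proposition} Let $\g$ be of type $E_8$, $F_4$ or $G_2$, and let $V$ be a non-trivial irreducible small module satisfying \eqref{vs}. Then $M(V)\cong\B(V)$ as graded $\Gamma$-modules.
\end{proposition}
\begin{proof} The $W$-module $V^0$ is irreducible and non-trivial. It is $\h$, or the traceless part of $S^2\h$ (type $E_8$), or the reflection representation of the quotient $S_3$ of $W$ (type $F_4$), or a linear character (type $G_2$). So $-1\in W$ acts on it by a scalar, and
\begin{equation}\label{par}\text{$j+m$ has the same parity for all bidegrees $(j,m)$ occurring in $\B(V)$.}\end{equation}

We first show that $\B(V)$ is free over a subalgebra $\Gamma'$ generated by at least $r-3$ of the $p_i$. In type $G_2$ take $\Gamma'=\C$. Otherwise let $W'=W_{\theta_s}$, which has type $E_7$ or $B_3$. It fixes a non-zero vector of $V^0$, so $\B(V)$ is a direct summand of $\B^{W'}$. By (S), it suffices to find $r-3$ of the $\psi_i$ which are part of a set of basic invariants of $W'$. The quadratic invariant is one, and this settles type $F_4$.

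In type $E_8$ let $k\in\{8,12,14,18\}$. Choose $0\neq y\in\ker\theta$ at which all the basic invariants of $W'$ vanish except the one of degree $k$. Then $\psi_i(y)=0$ unless $k$ divides $\deg\psi_i$. Suppose that the $\psi_i$ of degree $k$ is decomposable in $A^{W'}$. Then it vanishes at $y$, and only the invariant of degree $24$ can be non-zero there. By \cite[Sections 3 and 5]{Sp}, $y$ is then an eigenvector of an element of $W$ for a primitive $24$-th root of unity, and all such eigenvectors are regular. This contradicts $\theta(y)=0$. So the $\psi_i$ of degrees $2,8,12,14,18$ have the required property.

Next, let $\delta$ be the Koszul differential of $\B$, that is, contraction with the Euler field. It corresponds to $\dd$ under Theorem \ref{gr}. We use the Dunkl differential
$$D=\sum_{\alpha>0}\frac{d\alpha}{\alpha}(1-s_\alpha)$$
of \cite[Section 3]{DP}. Both $\delta$ and $D$ anticommute with the $p_i$ and have square zero. Moreover $\delta D+D\delta=\sum_{\alpha>0}(1-s_\alpha)$ acts on $\B(V)$ by a non-zero scalar. Hence $\B(V)=Z\oplus\ker D$, where $Z=\ker\delta=\delta\B(V)$. Up to a sign depending on the degree, $\delta$ is an isomorphism of $\Gamma$-modules $\ker D\to Z$ of degree $1$. By (E), $M(V)$ decomposes in the same way, with $\widetilde Z=\ker\dd$ in place of $Z$. So it is enough to prove $Z\cong\widetilde Z$. Note that $\gr\widetilde Z\subset Z$, with equality because both spaces have half the total dimension.

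Being a direct summand, $Z$ is free over $\Gamma'$. Its elements have form degree at most $r-1$, so its bihomogeneous $\Gamma'$-generators have form degree at most $2$. Lifting them to $\widetilde Z$ gives a $\Gamma'$-linear bijection $\sigma:Z\to\widetilde Z$ which induces the identity on the associated graded. Let $g$ be a generator, of bidegree $(j,m)$. If $P_i\sigma(g)-\sigma(p_ig)$ is non-zero, its leading term has bidegree $(j+1-2t,\,m+m_i+t)$ with $t\ge1$. Since $j\le2$, we must have $t=1$. As $m_i$ is odd, this contradicts \eqref{par}. Thus $\sigma$ is $\Gamma$-linear.
\end{proof}

\section{The cases where it fails}\label{neg}
Consider the $\g$-stable homogeneous ideal
$$\K=\{f\in S(\g)\mid s(f)\in\Gamma_+\ext\g\},$$
which contains $J$. We say that a covariant lies in $\K$ if all its coordinates do.

\begin{lemma}\label{fewer} Let $V$ be small. If some homogeneous $f\in\PP(V)$ lies in $\K$ and $f(e)\ne0$, then $\dim M(V)/\Gamma_+M(V)<\dim\B(V)/\Gamma_+\B(V)$.
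\end{lemma}
\begin{proof} By Theorem \ref{gr}, $\gr(\Gamma_+M(V))$ contains $\Gamma_+\B(V)$. It also contains $\varrho(f)$, since $\tau(f)\in\Gamma_+M(V)$ by complete reducibility. The element $\varrho(f)$ is non-zero by (K) and (B). It has form degree $0$, so it is not in $\Gamma_+\B(V)$.
\end{proof}

Let $z_i\in\PP(\g)$ be the gradient of $\psi_i$.

\begin{lemma}\label{contr} Let $Y$ be small, and let $g_i\in\PP(Y)$ satisfy $\sum_ip_i\varrho(g_i)=0$. Then $\sum_i(2m_i+1)\,z_i\otimes g_i$ lies in $\K$.
\end{lemma}
\begin{proof} By Corollary \ref{low}, $\sum_iP_i\wedge s(g_i)=0$. Apply $\iota(a)$ and use (E).
\end{proof}

Let $\lambda$ be a dominant weight in the root lattice, with highest weight vector $v_\lambda$. By (K) there is a homogeneous $f_\lambda\in\PP(V_\lambda)$ with $f_\lambda(e)=v_\lambda$, unique modulo $J$.

\begin{lemma}\label{mono} If $\nu\le\lambda$ are dominant and $f_\nu$ lies in $\K$, then $f_\lambda$ lies in $\K$.
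\end{lemma}
\begin{proof} Let $B$ be the positive Borel subgroup and $\mathfrak n$ the nilradical of its Lie algebra. For $y\in\mathfrak n$ let $y_i$ be the coordinate along $e_{\alpha_i}$, and put $y^\gamma=\prod y_i^{n_i}$ for $\gamma=\sum n_i\alpha_i$. Since $Be$ is dense in $\mathfrak n$, we have $f_\lambda(gy)=y^\lambda gv_\lambda$ for $g\in G$ and $y\in\mathfrak n$.

Consider the regular functions $\varphi$ on $G\times\mathfrak n$ with $\varphi(gb,b^{-1}y)=\nu(b)\varphi(g,y)$ for $b\in B$. They form an $S(\g)$-module through the map $(g,y)\mapsto gy$. By Broer \cite[Proposition 2.6]{Br1}, this module is generated by the functions $\ell(gv_\nu)$ with $\ell\in V_\nu^*$. For $\ell'\in V_\lambda^*$, it contains $y^{\lambda-\nu}\ell'(gv_\lambda)$. Multiplying by $y^\nu$, we see that on the nilpotent cone each coordinate of $f_\lambda$ lies in the ideal generated by the coordinates of $f_\nu$.
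\end{proof}

\begin{proposition}\label{base} The covariant $f_\nu$ lies in $\K$ in the following cases:
\begin{enumerate}
\item[(a)] $\g$ is simply laced of rank at least $2$, and $\nu=2\theta-\alpha_k$ for a simple root $\alpha_k$ not orthogonal to $\theta$;
\item[(b)] $\g$ is of type $C_n$ with $n\ge3$, and $\nu=(2,1,1)$.
\end{enumerate}
In type $F_4$, some homogeneous $f\in\PP(V_{\omega_3})$ with $f(e)\neq0$ lies in $\K$.
\end{proposition}
\begin{proof} {\sl Simply laced types.} We start from the relation of lowest degree in $\B(\g)$. It appears in \cite[Theorem 1.1]{DP}, and we rederive it in the form we need. The curve $\psi_1=\dots=\psi_{r-1}=0$ in $\h$ is the union of the lines spanned by the $e^{2\pi i/h}$-eigenvectors of Coxeter elements, and these vectors are regular \cite{Sp}. So the curve is a generically smooth complete intersection, and hence reduced. By degrees, on this curve $(z_i,z_j)=b_{ij}\psi_r$, where $(b_{ij})$ is a constant symmetric matrix supported on the pairs with $m_i+m_j=h$. By regularity it is invertible. Its inverse $(b^{ij})$ is supported on the same pairs, and $b^{1r}\ne0$.

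On the curve, $\sum b^{ij}z_i\otimes z_j$ equals $\psi_r$ times the identity of $\h$. Hence $\sum b^{ij}p_i\varrho(z_j)=0$. Applying Lemma \ref{contr} and antisymmetrizing, we find that
\begin{equation}\label{z}z=\sum_{i,j}b^{ij}(m_i-m_j)\,z_i\otimes z_j\quad\text{lies in }\K .\end{equation}

Let $H_i\in\PP(\End\g)$ be the Hessian of $\psi_i$, and normalize $\psi_1$ so that $z_1(x)=x$. Equivariance of $z_i$ gives $\ad z_i=H_i\ad x=(\ad x)H_i$. Differentiating the first equality for $i=r$ in the direction $a\in\g$ gives
$$(\partial_aH_r)\ad x=\ad(H_ra)-H_r\ad a .$$
Let $T:\g\otimes\g\to\End\g$ be the map $T(a\otimes b)=(\partial_aH_r)\ad b$, which depends polynomially on $x$. Then $T(z)$ lies in $\K$, and
$$T(z_i\otimes z_j)=\ad(H_rz_i)\,H_j-H_rH_iH_j\ad x .$$
The last term is symmetric in $i$ and $j$, because at a regular semisimple $x$ the $H_i$ act by scalars on the root spaces. So it contributes nothing to $T(z)$. For $i>1$, the covariant $H_rz_i\in\PP(\g)$ has degree greater than $m_r$, so it lies in $J\PP(\g)$. Also $H_rz_1=m_rz_r$. Thus, modulo $J$, $T(z)$ is a non-zero multiple of
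$$R=(\ad z_r)H_r=H_r\ad z_r .$$

The covariant $R$ is skew and has degree $2h-3$. By (K), $R(e)\in\bigwedge^2\g$ has height $2h-3$, so
$$R(e)=\sum_kc_k\,e_\theta\wedge[e_\theta,e_{-\alpha_k}],$$
the sum being over the simple roots not orthogonal to $\theta$. We may assume $z_r(e)=e_\theta$. Write $[e_\theta,e_{-\theta}]=\sum_kn_k[e,e_{-\alpha_k}]$, where all $n_k$ are non-zero. Then
$$R(e)e_{-\theta}=H_r(e)\sum_kn_k[e,e_{-\alpha_k}]=\sum_kn_k[e_\theta,e_{-\alpha_k}] ,$$
so all $c_k$ are non-zero. Since $e_\theta\wedge[e_\theta,e_{-\alpha_k}]$ is a highest weight vector of weight $2\theta-\alpha_k$, we obtain (a).

\smallskip\noindent{\sl Type $F_4$.} Realize $\g$ as the fixed points of the diagram automorphism of $\tilde\g=\g\oplus V_{\omega_4}$, of type $E_6$. Restriction to $\g$ commutes with $s$ and preserves invariants. So it maps the ideal $\K$ of $\tilde\g$ into that of $\g$. The basic invariants of $\tilde\g$ can be chosen odd under the automorphism for the exponents $4$ and $8$, and even for the others. Along $\g$, the gradients $z',z''$ of the two odd invariants take values in $V_{\omega_4}$, and the other gradients take values in $\g$. By \eqref{z}, the covariant $z'\wedge z''\in\PP(\bigwedge^2V_{\omega_4})$ lies in $\K$. It is non-zero at $e$, which is principal in $\tilde\g$ too. Now $\bigwedge^2V_{\omega_4}=\g\oplus V_{\omega_3}$, and the degree $12$ exceeds all the exponents of $\g$. So the component in $V_{\omega_3}$ is non-zero at $e$.

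\smallskip\noindent{\sl Type $C_n$.} Choose the $\psi_k$ so that $z_k$ is the matrix power $x^{2k-1}$. Put
$$R_1=x^{2n-1}\otimes x^{2n-4},\qquad R_2=x^{2n-3}\otimes x^{2n-2}.$$
Up to sign, the entries of $R_1+R_2$ on $\h$ are $x_jy_j^{n-2}y_i^{n-2}(y_i+y_j)$, where $y_i=x_i^2$. In $\mathcal H$ we have $y_i^n=0$, and $\sum_{a+b=n-1}y_i^ay_j^b=0$ for $i\ne j$. Multiplying the second relation by $y_j^{n-2}$ shows that the entries with $i\neq j$ vanish in $\mathcal H$. Those with $i=j$ vanish because $4n-5\ge2n$. Applying Lemma \ref{contr} to the small module $\End\C^{2n}$, we find that $(4n-1)R_1+(4n-5)R_2$ lies in $\K$.

The covariants $R_1,R_2$ take values in $S^2\C^{2n}\otimes\bigwedge^2\C^{2n}$. Let $\kappa$ be the natural map from this module to the small module $\C^{2n}\otimes\bigwedge^3\C^{2n}$. By (B), $\kappa(R_1+R_2)$ has coordinates in $J$. Hence $\kappa R_1$ lies in $\K$. Let $v_1,\dots,v_{2n}$ be a Jordan basis for $e$, consisting of weight vectors in decreasing order. Then
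$$R_1(e)=v_1^2\otimes(a\,v_1\wedge v_4+b\,v_2\wedge v_3),\qquad b\ne0 .$$
So $\kappa R_1(e)$ is a non-zero multiple of $v_1\otimes v_1\wedge v_2\wedge v_3$, which is a highest weight vector of weight $(2,1,1)$. This proves (b).
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}(3)]
Let $V_\lambda$ be small, and suppose that \eqref{vs} fails. We use the table of Section \ref{back}. In type $F_4$ we have $\lambda=\omega_3$. In the other types $\lambda\ge\nu$ for one of the weights $\nu$ in Proposition \ref{base}. These weights are $(2,0,\dots,0,-1,-1)$ and its dual in type $A$, the weight $(2,1,1)$ in types $C$ and $D$, and $\omega_4,\omega_3,\omega_7$ in types $E_6,E_7,E_8$ respectively. By Proposition \ref{base} and Lemma \ref{mono}, the hypothesis of Lemma \ref{fewer} holds for $V_\lambda$. Therefore $M(V_\lambda)$ needs fewer generators than $\B(V_\lambda)$, and the two $\Gamma$-modules are not isomorphic.
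\end{proof}

\end{document}
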